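# A short proof of the Belov–Semenov criterion for Gabor frames with the Poisson kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belov and Semenov characterized the sets $M\subset\mathbb R$ for which the Poisson kernel generates a Gabor frame on $M\times\alpha\mathbb Z$. We give a short, elementary and self-contained proof of their theorem. It shows that their three conditions amount to one counting inequality: for some $\rho>\alpha$, a separated subset of $M$ has at least $\rho|I|-2$ points in every bounded open interval $I$.

## 1. Introduction

Fix $w,\alpha>0$, let $g(t)=(t^2+w^2)^{-1}$, and write $\pi_{\lambda,\mu}g(t)=e^{2\pi i\lambda t}g(t-\mu)$. The Gabor system
$$\mathcal G(g,M\times\alpha\mathbb Z)=\{\pi_{\lambda,\mu}g:\lambda\in M,\ \mu\in\alpha\mathbb Z\}$$
is a *frame* if $\sum_{\lambda,\mu}|\langle f,\pi_{\lambda,\mu}g\rangle|^2\asymp\|f\|_2^2$ for all $f\in L^2(\mathbb R)$.

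A set is *$\delta$-separated* if its distinct points are at distance at least $\delta$. It is *separated*, or uniformly discrete, if this holds for some $\delta>0$. The lower Beurling density is
$$D_-(N)=\liminf_{\ell\to\infty}\ \inf_{x\in\mathbb R}\frac{\#(N\cap[x,x+\ell])}{\ell}.$$
A set $M$ has finite upper Beurling density exactly when
$$D:=\sup_{x\in\mathbb R}\#(M\cap[x,x+1])<\infty .$$
We write $[x,y)_{\mathbb T}$ for the image of $[x,y)$ in $\mathbb R/\alpha^{-1}\mathbb Z$.

**Theorem.** *Let $M\subset\mathbb R$ have finite upper density. The following are equivalent.*

**(A)** *$\mathcal G(g,M\times\alpha\mathbb Z)$ is a frame for $L^2(\mathbb R)$.*

**(B)** *There are a separated set $N\subseteq M$ and a number $\rho>\alpha$ such that*
$$\#(N\cap I)\ge\rho|I|-2\qquad\text{for every bounded open interval } I. \tag{1}$$

**(C)** *There are $\varepsilon>0$ and a separated set $N=\{n_k\}_{k\in\mathbb Z}\subseteq M$, listed in increasing order, such that*

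- (C1) $D_-(N)>\alpha$;
- (C2) $\sup_k(n_{k+1}-n_k)<2/\alpha$;
- (C3) *whenever $m<k$, $n_{m+1}-n_m>1/\alpha$ and $n_{k+1}-n_k>1/\alpha$,*
$$\Big[n_m-\varepsilon,\,n_{m+1}-\tfrac1\alpha\Big)_{\mathbb T}\cap\Big[n_k,\,n_{k+1}-\tfrac1\alpha+\varepsilon\Big)_{\mathbb T}\cap\bigcap_{j=m+1}^{k-1}[n_j,n_{j+1})_{\mathbb T}=\emptyset .$$

### Previous work

For $M=\beta\mathbb Z$ the system is a frame if and only if $\alpha\beta<1$; see Janssen [J] and Gröchenig and Stöckler [GS]. The equivalence (A)⇔(C) is the main theorem of Belov and Semenov [BS], and theirs is the only proof I know of.

They reduce the problem to a family of infinite matrices, which they decompose into blocks, cuts, segments and super-segments. They prove the necessity of the three conditions separately. For this they use two substantial external results: the Balian–Low theorem for irregular sets of Ascensi, Feichtinger and Kaiblinger [AFK], and the deformation theorem of Gröchenig, Ortega-Cerdà and Romero [GOR].

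### What is new

The new contributions are criterion (B) and the proof of the full theorem that passes through it.

- **Necessity** follows from a single test function (Section 3). It yields the separated subset, the strict density inequality and both gap conditions at once. Neither [AFK] nor [GOR] is needed.
- **Sufficiency** follows from a single local estimate (Section 4), with no matrix decomposition.
- The arcs in (C3) play no part in the analysis. They appear only in the elementary verification that (B)⇔(C) (Section 5).

Apart from calculus and linear algebra, the proof uses only the Plancherel and Parseval identities and the Fourier transform of $g$.

Several ideas are borrowed, although no result of the following papers is assumed. The link between semi-regular Gabor frames and sampling in shift-invariant spaces is standard [GRS]. The passage from the two-sided exponential to an exponential B-spline is due to Kloos and Stöckler [KS]. The Lemma below combines these two ideas and is a spline form of the reduction in [BS]. Counting conditions for splines go back to Schoenberg and Whitney [SW]; see [AG, GSh] for their use in sampling. Obtaining strict density from a small dilation is Beurling's idea [Be]. Solving recursively from a cell that contains two samples is also done in [BS].

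### Normalization

The unitary map $f\mapsto\sqrt\alpha\,f(\alpha\,\cdot)$ carries the system with parameters $(w,M,\alpha)$ to a constant multiple of the system with parameters $(w/\alpha,\alpha M,1)$. Conditions (B) and (C) transform accordingly, with $(N,\rho,\varepsilon)$ replaced by $(\alpha N,\rho/\alpha,\alpha\varepsilon)$. **From now on $\alpha=1$.** We put $a=2\pi w$ and $\hat f(x)=\int f(t)e^{-2\pi ixt}\,dt$.

## 2. Reduction to splines

A *cell* is a closed interval $[j,j+1]$ with $j\in\mathbb Z$. A *spline* is a continuous function $s:\mathbb R\to\mathbb C$ that satisfies $s''=a^2s$ in the interior of every cell. If $x,y,z$ lie in one cell and $x\ne y$, then
$$s(z)=\frac{s(x)\sinh a(y-z)+s(y)\sinh a(z-x)}{\sinh a(y-x)}. \tag{2}$$
Indeed, both sides solve the equation and agree at $z=x$ and $z=y$, while a nonzero solution has at most one real zero.

Taking for $x,y$ the endpoints of the cell, we obtain
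$$s(z)=\sum_{j\in\mathbb Z}s(j)\,\varphi(z-j),\qquad \varphi(z)=\frac{\sinh\big(a(1-|z|)_+\big)}{\sinh a}. \tag{3}$$
Conversely, (3) defines a spline for any prescribed values $s(j)$. The hat function $\varphi$ is even and Lipschitz, takes values in $[0,1]$, and vanishes outside $(-1,1)$. On each cell only two terms of (3) contribute.

**Lemma.** *Condition* (A) *holds if and only if there is $c>0$ such that*
$$\sum_{m\in M}|s(m-\xi)|^2\ge c\sum_{j\in\mathbb Z}|s(j)|^2 \tag{4}$$
*for all $\xi\in\mathbb R$ and all compactly supported splines $s$.*

*Proof.* The function $\hat g(x)=\frac\pi w e^{-a|x|}$ is a spline. Applying the inverse Fourier transform to its expansion (3) gives $g=Ph$, where $\hat h=\varphi$ and
$$P(t)=\frac\pi w\sum_{j\in\mathbb Z} e^{-a|j|}e^{2\pi ijt}=\frac\pi w\cdot\frac{\sinh a}{\cosh a-\cos2\pi t}.$$
Since $P$ is $1$-periodic, $\pi_{m,n}g=P\,\pi_{m,n}h$ for $n\in\mathbb Z$. Multiplication by $P$ is bounded and invertible on $L^2(\mathbb R)$, so we may replace $g$ by $h$ in (A).

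For $f\in L^2(\mathbb R)$, let $s_\xi$ be the spline with $s_\xi(j)=\hat f(\xi+j)$. By Plancherel's identity,
$$|\langle f,\pi_{m,n}h\rangle|=\Big|\int_{\mathbb R}\hat f(\xi)\varphi(m-\xi)e^{2\pi in\xi}\,d\xi\Big|.$$
The $1$-periodization of $\hat f(\xi)\varphi(m-\xi)$ is $s_\xi(m-\xi)$. Hence, for any interval $J=[\xi_0,\xi_0+1)$, Parseval's identity gives
$$\sum_{m\in M}\sum_{n\in\mathbb Z}|\langle f,\pi_{m,n}h\rangle|^2=\int_J\sum_{m\in M}|s_\xi(m-\xi)|^2\,d\xi,
\qquad\text{while}\qquad
\|f\|_2^2=\int_J\sum_{j\in\mathbb Z}|s_\xi(j)|^2\,d\xi .$$

Every spline satisfies $|s|^2\le2|s(j)|^2+2|s(j+1)|^2$ on $[j,j+1]$. So the upper frame inequality always holds, with constant $4D$. If (4) holds, integrating it gives the lower frame inequality when $\hat f$ has compact support, and hence for all $f$ by density.

Conversely, suppose the lower frame inequality holds with constant $c$. Given a compactly supported spline $s$, a point $\xi_0$ and $0<\tau<1$, apply it to
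$$\hat f=\sum_j s(j)\,\mathbf 1_{[\xi_0+j,\ \xi_0+j+\tau)}.$$
This gives
$$\frac1\tau\int_{\xi_0}^{\xi_0+\tau}\sum_{m\in M}|s(m-\xi)|^2\,d\xi\ge c\sum_j|s(j)|^2 .$$
The integrand is a locally finite sum of continuous functions. Letting $\tau\to0$ yields (4) at $\xi_0$. ∎

## 3. Necessity: (A) ⇒ (B)

If an interval contains too few points, a slightly compressed spline vanishes at all of them. We show that a cut-off of the uncompressed spline then violates (4).

Assume (4). Let $R$ be a positive integer, and put $\delta=R^{-2}$ and $\rho=1+\delta$. Let $N$ be a maximal $\delta$-separated subset of $M$, so that each point of $M$ is within $\delta$ of a point of $N$. We show that (1) holds once $R$ is large.

Suppose that $I=(b,b')$ contains exactly $r$ points of $N$ and that $\rho|I|>r+2$. The $r+1$ functions
$$x\mapsto\varphi\big(\rho(x-b)-j\big),\qquad j=1,\dots,r+1,$$
vanish outside $I$. Some nontrivial linear combination of them vanishes at the $r$ points of $N\cap I$, and therefore on all of $N$. Divide it by a coefficient of largest modulus, say the one with index $j_0$, and put $\xi=b+j_0/\rho$. The result has the form $s(\rho(x-\xi))$, where $s$ is a spline with
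$$s(0)=1,\qquad |s(j)|\le1\quad(j\in\mathbb Z),\qquad s\big(\rho(n-\xi)\big)=0\quad(n\in N).$$
By (3), $s$ is Lipschitz with constant $\Lambda=2\operatorname{Lip}(\varphi)$, which depends only on $w$.

Let $m\in M$ satisfy $|m-\xi|\le R$, and choose $n\in N$ with $|m-n|\le\delta$. Then
$$\big|(m-\xi)-\rho(n-\xi)\big|=\big|\rho(m-n)-\delta(m-\xi)\big|\le2\delta+\delta R\le 3/R .$$
Since $s$ vanishes at $\rho(n-\xi)$, it follows that
$$|s(m-\xi)|\le3\Lambda/R. \tag{5}$$

Now put $\chi(x)=(1-|x|/R)_+$, and let $\tilde s$ be the spline with $\tilde s(j)=\chi(j)s(j)$. Then $\tilde s(0)=1$, and $\tilde s$ vanishes outside $[-R,R]$. By (3), for every $x$,
$$|\tilde s(x)-\chi(x)s(x)|\le\sum_j|\chi(j)-\chi(x)|\,\varphi(x-j)\le2/R. \tag{6}$$
At most $2RD$ points of $M-\xi$ lie in $[-R,R]$. Applying (4) to $\tilde s$ and using (5) and (6), we get
$$c\le\sum_{m\in M}|\tilde s(m-\xi)|^2\le2RD\Big(\frac{3\Lambda+2}R\Big)^2=\frac{2D(3\Lambda+2)^2}{R}.$$
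For $R>2D(3\Lambda+2)^2/c$ this is impossible. For such $R$ no interval violates (1), so (B) holds. ∎

## 4. Sufficiency: (B) ⇒ (A)

Choose $\delta\in(0,1)$ so small that $N$ is $\delta$-separated and $\rho(1-\delta)>1$. Choose a positive integer $L$ with $\rho L-2>L$, and put $K=2\sinh a/\sinh(a\delta)>1$. By (2), every spline $s$ satisfies
$$|s(z)|\le K\max\{|s(x)|,|s(y)|\}\quad\text{if $x,y,z$ lie in one cell and } |x-y|\ge\delta. \tag{7}$$

We claim that for every translate $X$ of $N$ and every spline $s$,
$$|s(0)|\le K^L\mu,\qquad\text{where }\ \mu=\max_{x\in X\cap[-L,L]}|s(x)|. \tag{8}$$

The set $X$ is also $\delta$-separated and satisfies (1). Call a cell *full* if it contains at least two points of $X$. By (1), each of the intervals $(-L,0)$ and $(0,L)$ contains more than $L$ points of $X$. So each of $[-L,0]$ and $[0,L]$ contains a full cell. Let $p,q\ge0$ be the least integers such that $[-p-1,-p]$ and $[q,q+1]$ are full. Then $p,q<L$, and every cell inside $[-p,q]$ contains at most one point of $X$.

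At least one of the following statements holds, possibly vacuously:

- (i) $X$ meets $[j,\,j+1-\delta)$ for every integer $j$ with $0\le j<q$;
- (ii) $X$ meets $(-i-1+\delta,\,-i]$ for every integer $i$ with $0\le i<p$.

Indeed, suppose that (i) fails at $j$ and (ii) fails at $i$. Then all points of $X$ in $I=(-i-1+\delta,\ j+1-\delta)$ lie in $(-i,j)$, so there are at most $i+j$ of them. This contradicts (1), because
$$\rho|I|=\rho(i+j+2-2\delta)\ge\rho(1-\delta)(i+j+2)>i+j+2 .$$

By the symmetry $x\mapsto-x$ we may assume (i). Applying (7) to two points of $X$ in the full cell $[q,q+1]$ gives $|s(q)|\le K\mu$. For $j=q-1,\dots,0$, apply (7) to the point supplied by (i) and the point $j+1$. This gives
$$|s(j)|\le K\max\{\mu,\ |s(j+1)|\}.$$
Hence $|s(0)|\le K^{q+1}\mu\le K^L\mu$, which proves (8).

Finally, for $\xi\in\mathbb R$ and $j\in\mathbb Z$, apply (8) to the spline $s(\cdot+j)$ and the set $X=N-\xi-j$:
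$$|s(j)|^2\le K^{2L}\sum_{n\in N,\ |n-\xi-j|\le L}|s(n-\xi)|^2 .$$
Sum over $j$. Each $n$ occurs at most $2L+1$ times, and $N\subseteq M$. So (4) holds with $c=K^{-2L}/(2L+1)$, and the Lemma gives (A). ∎

## 5. The two geometric conditions agree

**(B) ⇒ (C).** Inequality (1) gives $D_-(N)\ge\rho>1$, which is (C1). In particular, the separated set $N$ is unbounded in both directions and can be listed as an increasing sequence $\{n_k\}_{k\in\mathbb Z}$. Put $\varepsilon=1-1/\rho$. For $i<j$, applying (1) to $(n_i,n_j)$ gives
$$n_j-n_i\le(1-\varepsilon)(j-i+1)\le j-i+1-2\varepsilon. \tag{9}$$
The case $j=i+1$ gives (C2).

Suppose that the class of $\xi$ lies in the intersection in (C3). Then $\xi+\mathbb Z$ has at least two points in $[n_m-\varepsilon,n_{m+1})$, at least one in each $[n_j,n_{j+1})$ with $m<j<k$, and at least two in $[n_k,n_{k+1}+\varepsilon)$. So it has at least $k-m+3$ points in $[n_m-\varepsilon,\,n_{k+1}+\varepsilon)$. By (9), this half-open interval has length at most $k-m+2$, a contradiction.

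**(C) ⇒ (B).** Decreasing $\varepsilon$ preserves (C3). By (C2) we may therefore assume that $\varepsilon<1$ and that all gaps of $N$ are at most $2-\varepsilon$. Put $x_j=n_j-j$. We claim that
$$x_j-x_i\le1-\varepsilon\qquad\text{for all } i<j. \tag{10}$$

Otherwise, choose $m\le k$ with $x_{k+1}-x_m>1-\varepsilon$ and with $k-m$ as small as possible. The bound on the gaps forces $m<k$. For $m<j\le k$, minimality gives $x_j-x_m\le1-\varepsilon$ and $x_{k+1}-x_j\le1-\varepsilon$. With $\xi=x_m+1-\varepsilon$ we therefore have
$$x_m<x_j\le\xi<x_{k+1}\qquad(m<j\le k).$$
In particular $x_{m+1}>x_m$ and $x_{k+1}>x_k$, so the gaps $n_{m+1}-n_m$ and $n_{k+1}-n_k$ both exceed $1$. The same inequalities, together with $\xi<x_m+1$, show that
$$\begin{aligned}
\xi+m-1=n_m-\varepsilon&\in[n_m-\varepsilon,\ n_{m+1}-1),\\
\xi+j&\in[n_j,\ n_{j+1})\qquad(m<j<k),\\
\xi+k&\in[n_k,\ n_{k+1}-1).
\end{aligned}$$
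This contradicts (C3) and proves (10).

By (C1), there are $\rho>1$ and $\ell>0$ such that $\#(N\cap J)\ge\rho|J|$ for every compact interval $J$ of length at least $\ell$. Decreasing $\rho$, we may assume that $0<(\rho-1)\ell\le\varepsilon$.

Let $I$ be a bounded open interval containing exactly $r$ points of $N$. It lies in $(n_i,n_{i+r+1})$ for some $i$, so $|I|\le r+2-\varepsilon$ by (10). If $|I|<\ell$, then $\rho|I|\le|I|+\varepsilon\le r+2$. If $|I|\ge\ell$, then $\rho|I|\le\#(N\cap\overline I)\le r+2$. Thus (1) holds, and the Theorem is proved. ∎

## References

[AG] A. Aldroubi, K. Gröchenig, *Beurling–Landau-type theorems for non-uniform sampling in shift invariant spline spaces*, J. Fourier Anal. Appl. 6 (2000), 93–103.

[AFK] G. Ascensi, H. G. Feichtinger, N. Kaiblinger, *Dilation of the Weyl symbol and Balian–Low theorem*, Trans. Amer. Math. Soc. 366 (2014), 3865–3880.

[BS] Yu. Belov, A. V. Semenov, *Irregular Gabor frames for the Poisson kernel*, arXiv:2610.30037 (2026).

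[Be] A. Beurling, *The Collected Works of Arne Beurling, Vol. 2: Harmonic Analysis*, Birkhäuser, Boston, 1989.

[GOR] K. Gröchenig, J. Ortega-Cerdà, J. L. Romero, *Deformation of Gabor systems*, Adv. Math. 277 (2015), 388–425.

[GRS] K. Gröchenig, J. L. Romero, J. Stöckler, *Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions*, Invent. Math. 211 (2018), 1119–1148.

[GSh] K. Gröchenig, I. Shafkulovska, *Sampling theorems with derivatives in shift-invariant spaces generated by periodic exponential B-splines*, arXiv:2311.08352 (2023).

[GS] K. Gröchenig, J. Stöckler, *Gabor frames and totally positive functions*, Duke Math. J. 162 (2013), 1003–1031.

[J] A. J. E. M. Janssen, *On generating tight Gabor frames at critical density*, J. Fourier Anal. Appl. 9 (2003), 175–214.

[KS] T. Kloos, J. Stöckler, *Zak transforms and Gabor frames of totally positive functions and exponential B-splines*, J. Approx. Theory 184 (2014), 209–237; arXiv:1311.7359.

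[SW] I. J. Schoenberg, A. Whitney, *On Pólya frequency functions. III*, Trans. Amer. Math. Soc. 74 (1953), 246–259.
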